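\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[a4paper,margin=1.2in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathscr D}
\newcommand{\Sm}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\arsinh}{arsinh}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Rigidity of immersed circle patterns for rhombic embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider circle patterns with the combinatorics and the intersection angles of a rhombic embedding of the plane with bounded angles. The patterns need not be embedded or complete. We prove that all of them belong to an explicit two-parameter family of spirals if and only if $\sum_T|\sin(\tau_T-a)\sin(\tau_T-b)|=\infty$ for all $a,b$, where $\tau_T$ is the edge direction of the train track $T$. Under this condition a pattern with finitely many cone points is determined up to scaling by its cone angles and one complex number. This gives rigidity theorems for $Z^\gamma$-circle patterns without embeddedness or convexity.
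\end{abstract}

\section{Introduction}

Two circle patterns with equal combinatorics and intersection angles can be regarded as a discrete conformal map. If the first pattern fills the plane and the second one is embedded, the map corresponds to an injective entire function and is expected to be a similarity. B\"ucking~\cite{Bu10} proved this for a large class of isoradial quasicrystallic patterns. She also characterized the discrete power functions $Z^\gamma$ of~\cite{AB00,BMS05} among embedded patterns which cover a sector or a cone and have convex kites.

In this article we remove the assumption of embeddedness and determine exactly when rigidity survives. Let $\D$ be a tiling of the plane by rhombi whose angles are bounded away from $0$. Besides the isoradial pattern, $\D$ always carries discrete exponential maps, which we call \emph{spirals}. They depend on a parameter $\xi\in\C$, and only the isoradial pattern $\xi=0$ is embedded. A \emph{train track} $T$ is a maximal chain of rhombi glued along parallel edges, and $\tau_T$ denotes the direction of these edges. We call $\D$ \emph{exceptional} if
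\begin{equation}\label{exc}
\sum_T|\sin(\tau_T-a)\sin(\tau_T-b)|<\infty\qquad\text{for some }a,b\in\R .
\end{equation}
Our main result is Theorem~\ref{main}: \emph{every immersed circle pattern for $\D$ is a spiral if and only if $\D$ is not exceptional.} For a quasicrystallic embedding this means that at least three directions, distinct modulo $\pi$, each occur in infinitely many train tracks, however sparsely. In general the criterion is not visible at large scale. For example, take square grid combinatorics with directions $0$ and $\pi/2+(|n|+2)^{-s}$, $n\in\Z$. This embedding is rigid for $0<s\le1$ and is not rigid for $s>1$.

We also allow finitely many cone points. For every $\D$, all admissible cone angles and every $\xi$, exactly one pattern up to scaling is asymptotic to the spiral $\xi$ (Theorem~\ref{slope}). If $\D$ is not exceptional, there are no other patterns. A single cone point of angle $2\pi\gamma$ leads to rigidity theorems for immersed $Z^\gamma$-circle patterns for all $\gamma\in(0,2)$.

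For embedded patterns, the rigidity theorems of Schramm~\cite{Sch97}, He~\cite{He99} and~\cite{Bu10} were extended to general combinatorics by B\"ucking~\cite{Bu16} and by Ge, Yu and Zhou~\cite{GYZ}. For immersed configurations the model problem is Doyle's conjecture, that locally univalent hexagonal circle packings are the spirals of~\cite{BDS94}. Hua and Zhou proved it under a bound on ratios of radii~\cite{HZ24} and recently in general~\cite{HZ26}. Their theorem is the closest to ours, but it concerns one periodic lattice. Spiral patterns on the square grid and the hexagonal lattice appear in~\cite{Sch97,BH03}. Schramm's discrete error function~\cite{Sch97} shows that the square grid carries further patterns.

Several of our tools come from the theory of minimal surfaces and elliptic equations. Lemma~\ref{valence} is modelled on a finiteness theorem of Li and Wang~\cite{LW01}. Proposition~\ref{dich} is in the spirit of De Silva and Savin~\cite{DS10}. Curves of maximal flux are used as by Jenkins and Serrin~\cite{JS66}. We also use Banchoff's index~\cite{Ba67}, the classical Legendre transform and Campanato's iteration. Changing a rhombic embedding by means of 3D-consistency is an idea of~\cite{BMS05,Bu10}.

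Section~\ref{secCP} introduces patterns and spirals. Sections~\ref{secInf} and~\ref{secSlope} show that a pattern is either asymptotic to a spiral or wild, and classify the first kind. After some preparations on train tracks, Section~\ref{secMain} decides when wild patterns exist. Section~\ref{secZ} treats $Z^\gamma$. One technical estimate is deferred to the appendix.

\section{Circle patterns}\label{secCP}

\subsection{Definition and useful properties}

Throughout, $\D$ is an edge-to-edge tiling of $\C$ by rhombi of side one with all angles in $[\theta_0,\pi-\theta_0]$, $\theta_0>0$. The vertices are colored white and black, and $0$ is a black vertex. The white and the black diagonals form dual graphs $G$ and $G^*$. The angle of a rhombus $e$ at its black vertices is the prescribed intersection angle. Its angle at the white vertices is denoted by $\ell_e$.

Given radii $r=e^u$ at the white vertices, replace the rhombus $e$ with white vertices $y,y'$ by the kite with sides $r(y),r(y')$ and the same angles at the black vertices. By the law of tangents, its angle at $y$ is $\ell_e+g_e(\Delta_eu)$, where
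\[
\Delta_eu=u(y')-u(y),\qquad g_e(t)=2\arctan\bigl(\tan\tfrac{\ell_e}2\tanh\tfrac t2\bigr).
\]
The function $g_e$ is odd and increases from $-\ell_e$ to $\ell_e$. The kites form a flat surface with cone angle $2\pi+\sigma(y)$ at $y$, where
\begin{equation}\label{eq}
\sigma(y)=\sum_{e=[y,y']}g_e\bigl(u(y')-u(y)\bigr).
\end{equation}

\begin{definition}
A \emph{circle pattern for $\D$} is a function $u:V(G)\to\R$ such that $\sigma(y)\ne0$ for only finitely many $y$. These are the \emph{cone points}.
\end{definition}

For $\sigma=0$ these are the immersed planar circle patterns, see~\cite[Proposition~2.2]{Bu10}. Adding a constant to $u$ scales the pattern. Summation of~\eqref{eq} gives
\begin{equation}\label{adm}
\Bigl|\sum_{y\in Y}\sigma(y)\Bigr|<\sum_{e\in\partial Y}\ell_e\qquad\text{for all finite nonempty }Y\subset V(G),
\end{equation}
where $\partial Y$ is the set of edges leaving $Y$. A finitely supported $\sigma$ with this property is called \emph{admissible}.

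If $e$ has the vertices $y,x,y',x'$ in counterclockwise order, put
\begin{equation}\label{conj}
\delta(x')-\delta(x)=g_e\bigl(u(y')-u(y)\bigr).
\end{equation}
This defines the \emph{conjugate} $\delta$ on $V(G^*)$ up to a constant, with period $\sigma(y)$ around $y$. It measures the rotation of the kites at the intersection points.

Positive constants $c,C$ may depend on $\theta_0$, on the pattern and, unless stated otherwise, on a bound for the parameter $\xi$ below. We write $B_r$ for the disc of radius $r$ about $0$, and $|e|$ for the distance from $0$ to $e$. A \emph{ring} is the set of rhombi which meet a circle of radius $r\ge3$. It has at most $Cr$ elements, and their white diagonals form a connected graph. If $f$ has oscillation at least $h$ on a ring, the Cauchy--Schwarz inequality gives
\begin{equation}\label{ring}
\sum_{e\text{ in the ring}}\min\bigl(|\Delta_ef|,|\Delta_ef|^2\bigr)\ge c\min(h,h^2/r).
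\end{equation}

\subsection{Spirals}

Call a function $f$ of a direction \emph{odd} if $f(\tau+\pi)=-f(\tau)$. Let $\Sm f(z)$ be the sum of $f$ over the directions of the edges of a path in $\D$ from $0$ to $z$. It does not depend on the path. For $\xi=e^{i\omega}\sinh\rho$ define odd functions $k=k_\xi$ and $h=h_\xi\in(-\pi/2,\pi/2)$ by
\[
\sinh k=\sinh\rho\cos(\tau-\omega)=\langle\xi,e^{i\tau}\rangle,\qquad \sin h=\tanh\rho\sin(\tau-\omega).
\]
Then $\cos h=\cosh k/\cosh\rho$. For two directions $\tau,\tau'$, the identities
\[
\tan\frac{h'-h}2=\frac{\sin h'-\sin h}{\cos h+\cos h'},\qquad \tanh\frac{k+k'}2=\frac{\sinh k+\sinh k'}{\cosh k+\cosh k'}
\]
give $\tan\frac{h'-h}2=\tan\frac{\tau'-\tau}2\tanh\frac{k+k'}2$. This is~\eqref{conj} for
\[
u_\xi=\Sm k_\xi,\qquad \delta_\xi=\Sm h_\xi .
\]
So $u_\xi$ is a pattern without cone points, the \emph{spiral} with parameter $\xi$.

\begin{remark}
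Let $\xi\ne0$. Since $e^k-e^{-ih}\cosh\rho=\bar\xi e^{i\tau}$, the intersection points can be placed at $e^{u_\xi+i\delta_\xi}/\bar\xi$. The function $u_\xi$ has bounded differences and changes sign on all large rings about $0$. Hence infinitely many kites of comparable size lie in a bounded set, and the spiral is not embedded.
\end{remark}

Differentiation gives
\begin{equation}\label{hod}
\partial_\omega h=-\tanh\rho\;\partial_\rho k,\qquad \partial_\rho h=\frac{\partial_\omega k}{\sinh\rho\cosh\rho},\qquad |\partial_\omega h|\le1,\qquad|\partial_\rho h|\le\frac1{\cosh\rho}.
\end{equation}
In particular $h_\xi$ is $1$-Lipschitz in $\tau$. Up to an invertible linear map which depends only on $\xi$, the gradient of $k$ with respect to $\xi$ is the unit vector
\[
\nu_\xi(\tau)=\partial_\rho k+i\,\frac{\partial_\omega k}{\sinh\rho}=\frac{\cosh\rho\cos(\tau-\omega)+i\sin(\tau-\omega)}{\cosh k}.
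\]
The map $e^{i\tau}\mapsto\nu_\xi(\tau)$ is an odd bi-Lipschitz homeomorphism of the circle. Applying it to all edges produces a rhombic embedding $\D_\xi$ of the plane which has bounded angles $\ell^\xi_e$ and is bi-Lipschitz equivalent to $\D$. By~\eqref{hod}, the corresponding gradient of $h$ is $-i\nu_\xi/\cosh\rho$. So differentiating~\eqref{conj} with respect to $\xi$ yields
\begin{equation}\label{iso}
g_e'(\Delta_eu_\xi)=\tan(\ell_e^\xi/2)/\cosh\rho .
\end{equation}
Also, $k_\xi-k_{\xi'}$ has the sign and the order of magnitude of $\langle\xi-\xi',e^{i\tau}\rangle$. Every vertex has two consecutive edges weakly on the same side of a given line, and two weakly on opposite sides. Therefore
\begin{equation}\label{bilip}
\max_{e\ni z}|\Delta_e(u_\xi-u_{\xi'})|\ge c\,|\xi-\xi'|\qquad\text{for every vertex }z.
\end{equation}

We compare a pattern $u$ with the spirals by means of
\[
w_\xi=u-u_\xi,\quad w^*_\xi=\delta-\delta_\xi,\quad A_e(\xi)=\Delta_ew_\xi,\quad J_e(\xi)=g_e(\Delta_eu)-g_e(\Delta_eu_\xi).
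\]
The sum of $J_e$ over the edges leaving $y$ is $\sigma(y)$. The numbers $J_e$ and $A_e$ have the same sign, and
\begin{equation}\label{flux}
c\min(|A_e|,1)\le|J_e|\le C\min(|A_e|,1).
\end{equation}

\begin{definition}
The pattern $u$ has \emph{slope} $\xi$ if $A_e(\xi)\to0$ as $|e|\to\infty$.
\end{definition}

By~\eqref{bilip} there is at most one slope. Slope $0$ means that the ratios of neighboring radii tend to $1$.

\section{Behavior at infinity}\label{secInf}

\subsection{Indices and critical vertices}

Consider a polygonal decomposition of the plane with oriented edges. Assign a corner to its vertex if one of its two edges enters the vertex and the other leaves it. Otherwise assign it to its face. The \emph{index} of a vertex or face is half the number of its assigned corners, minus one. Counting corners shows the following.
\begin{itemize}
\item Reversing an edge preserves the sum of the indices of its two vertices and two faces.
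\item Inserting a diagonal preserves the sum of the indices of the face and its vertices, and lowers no index of a vertex.
\item The dual decomposition with the dual orientation has the same indices.
\end{itemize}
If the edges are oriented by the increase of a function, faces have nonnegative index and triangles have index $0$. The only vertices of negative index are then the local extrema, with index $-1$. Vertices of positive index are called \emph{saddles}.

Call $\xi$ \emph{generic} if $w_\xi$ and all branches of $w_\xi^*$ are injective. This holds for almost all $\xi$, since differences of values are non-constant analytic functions of $\xi$. Orient $G$ by $w_\xi$. A vertex $z$ of $\D$ is a vertex or a face of $G$, so it has an index $\ind_\xi(z)$. Consider the cyclic sequence $(A_e(\xi))_{e\ni z}$, with the edges directed away from $z$ if $z$ is white, and around $z$ if $z$ is black. It has $2\ind_\xi(z)+2$ sign changes. Negative indices occur only at cone points.

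For arbitrary $\xi$, we call $z$ \emph{critical for $\xi$} if the zeros of this sequence can be given signs so that the number of sign changes is not two. Put $\eps_z(\xi)=\min(1,\max_{e\ni z}|A_e(\xi)|)$.

\begin{lemma}\label{const}
If no vertex of a ring is critical for $\xi_0$, the sum of the indices inside the ring is the same for all generic $\xi$ near $\xi_0$.
\end{lemma}
\begin{proof}
On the finitely many edges concerned, two such orientations differ only where $A_e(\xi_0)=0$. Reverse these edges one at a time. The vertices of the ring keep index $0$, so the sum is preserved.
\end{proof}

\begin{lemma}\label{valence}
The sum $\sum_z\ind_\xi(z)$ is bounded for generic $\xi$ in a bounded set.
\end{lemma}
The proof is given in the appendix.

\begin{lemma}\label{local}
Let $z$ be critical for $\xi$ and not a cone point, and let $\eps=\eps_z(\xi)$.
\begin{enumerate}[(i)]
\item There is a circular sector with apex $\xi$, radius $c\eps$ and angle $c$ such that $\ind_{\xi'}(z)>0$ for all its generic points $\xi'$.
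\item If $\eps\le c$, every neighbor of $z$ in $\D$ is critical for some $\xi'$ with $|\xi'-\xi|\le C\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
Up to a common linear map, the gradients of the $A_e$ are the white diagonals of $\D_\xi$. Their directions turn once around the circle, by an angle in $[c,\pi-c]$ at each step.

(i) Let $\eps>0$. We have $\sum A_e=0$ at a black vertex and $\sum J_e=0$ at a white one. So by~\eqref{flux} the sequence has an entry $\ge c\eps$ and an entry $\le-c\eps$. As $z$ is critical, these belong to four entries whose signs alternate in the weak sense. The gradients of the other two entries enclose an angle of at least $c$. Hence there is a sector of directions in which these two entries acquire the required strict signs. The first two entries keep their signs up to a distance of order $\eps$.

(ii) By the inverse function theorem, the two entries belonging to a given edge $[z,z']$ vanish at some $\xi'$ with $|\xi'-\xi|\le C\eps$. They are consecutive entries at $z'$. Two consecutive zeros allow different numbers of sign changes, so $z'$ is critical.
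\end{proof}

\subsection{A dichotomy}

\begin{definition}
A pattern is \emph{wild} if for every $R$ only finitely many vertices are critical for some $\xi$ with $|\xi|\le R$.
\end{definition}

\begin{proposition}\label{dich}
\begin{enumerate}[(i)]
\item A pattern which is not wild has a slope $\xi$, and $A_e(\xi)=O(|e|^{-\eta})$ for some $\eta\in(0,1)$.
\item For a wild pattern, every black vertex $x$ is critical for some $\xi_x$. Both $|\xi_x|$ and the oscillation of $u$ on the neighbors of $x$ tend to infinity with $|x|$. In particular there is no slope.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) There are vertices $z_k\to\infty$ which are critical for parameters $\xi_k\to\xi_\infty$. Let $K$ be the open disc of radius $R\ge|\xi_\infty|+2$ about $0$. Let $\mu(z)$ be the area of $\{|\xi|<R+2:\ind_\xi(z)>0\}$. By Lemma~\ref{valence}, $\mu_n=\sum_{|z|\ge4^n}\mu(z)$ tends to $0$. By the Cauchy--Schwarz inequality there is a ring $L_n$ about $0$, with radius in $[2\cdot4^n,3\cdot4^n]$, such that
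\[
\kappa_n:=\sum_{z\in L_n}\sqrt{\mu(z)}\le C\sqrt{\mu_n-\mu_{n+1}}.
\]
Let $n$ be large. If $z\in L_n$ is critical for $\xi$ and $|\xi|\le R+1$, then $\eps_z(\xi)\le C\sqrt{\mu(z)}$ by Lemma~\ref{local}(i). By~\eqref{bilip}, two such parameters differ by at most $C\sqrt{\mu(z)}$. Apply Lemma~\ref{local}(ii) along paths in the ring. It follows that all $\xi\in K$ for which some vertex of $L_n$ is critical lie in one closed disc $K_n$ of radius $C\kappa_n$.

By Lemma~\ref{const}, the sum of the indices inside $L_n$ is a constant integer for generic $\xi\in K\setminus K_n$. These integers are nondecreasing and bounded, hence eventually equal. So for $n'>n$, a vertex between $L_n$ and $L_{n'}$ has index $0$ on $K\setminus(K_n\cup K_{n'})$. Letting $n'\to\infty$, we see that every vertex $z$ on or outside $L_n$ has index $0$ almost everywhere in $K\setminus K_n$.

Suppose that such a $z$ is critical for some $\xi\in K\setminus K_n$. By Lemma~\ref{local}, $\eps_z(\xi)=0$ and the neighbors of $z$ are critical for $\xi$. Repeating this we reach $L_n$, a contradiction. Thus all critical parameters in $K$ of these vertices lie in $K_n$. In particular $\xi_\infty\in K_n$.

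If $z$ is critical for $\xi\in K_n$, then $\eps_z(\xi)\le C\kappa_n$ by Lemma~\ref{local}(i). Its neighbors on or outside $L_n$ are critical for nearby parameters, which must lie in $K_n$. Starting from some $z_k$, we obtain $|A_e(\xi_\infty)|\le C\kappa_n$ everywhere outside $L_n$.

The same argument for the radius $R+2$ shows that, for distant $z$, only parameters near $\xi_\infty$ contribute to $\mu(z)$. So Lemma~\ref{valence} gives $\mu_{n+1}\le C\kappa_n^2\le C(\mu_n-\mu_{n+1})$. Hence $\mu_n$ and $\kappa_n$ decay geometrically.

(ii) Let $x+\nu_j$ be the neighbors of $x$. The tangents to the unit circle at the points $\nu_j$ bound a convex polygon with sides $s_j\in[c,C]$ and corners $q_e$, and $\sum s_j\nu_j=0$. The map $\xi\mapsto\sum s_j\nu_j\arsinh\langle\xi,\nu_j\rangle$ is the gradient of a convex function of superlinear growth. So it takes the value $\sum s_j\nu_ju(x+\nu_j)$ at some $\xi_x$, and $|\xi_x|$ is bounded in terms of the oscillation of $u$ around $x$.

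Summation by parts gives $\sum A_e(\xi_x)q_e=0$, and also $\sum A_e(\xi_x)=0$. Two complementary arcs of corners can be separated by a line. Therefore the $A_e(\xi_x)$ all vanish or change sign at least four times, and $x$ is critical for $\xi_x$. For a wild pattern this forces $|\xi_x|\to\infty$.
\end{proof}

\section{Uniqueness of circle patterns with given slope}\label{secSlope}

\begin{theorem}[Rigidity for a given slope]\label{slope}
For every admissible $\sigma$ and every $\xi\in\C$ there is exactly one circle pattern for $\D$, up to scaling, with cone angles $2\pi+\sigma$ and slope $\xi$.
\end{theorem}

We use the following estimate~\cite[Corollary~2.9]{CS11}. Let $H$ be harmonic for the weights $\tan(\ell_e/2)$ in a disc of radius $r$ of a rhombic embedding with bounded angles. Then $|\Delta_eH|\le C\max|H|/r$ in the concentric disc of radius $r/2$.

\begin{proof}
\emph{Existence.} Exhaust $V(G)$ by finite sets $Y_n$ which contain the support of $\sigma$ and whose complements have no finite components. Minimize
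\[
\sum_{e\text{ meeting }Y_n}\int_0^{\Delta_eu}g_e(t)\,dt+\sum_y\sigma(y)u(y)
\]
among the functions equal to $u_\xi$ outside $Y_n$. The integrals equal $\ell_e|\Delta_eu|+O(1)$. Applying~\eqref{adm} to level sets shows that the functional is coercive. Its minimizer $u_n$ satisfies~\eqref{eq} on $Y_n$.

Let $w=u_n-u_\xi$, let $e_0$ be a distant edge, and put $t=|\Delta_{e_0}w|$. Let $f$ be $w$ truncated to the interval between its two values on $e_0$. Summation by parts gives $\sum J_e\Delta_ef\le t\sum|\sigma|$. By the maximum principle, each component of $\{w\ge s\}$ or $\{w\le s\}$ is infinite or meets the support of $\sigma$. So $f$ has oscillation $t$ on the rings about $e_0$ of radius $3j\le|e_0|/2$. By~\eqref{ring} and~\eqref{flux},
\[
\sum_{1\le j\le|e_0|/6}\min(1,t/j)\le C .
\]
Thus $t\le C/\log|e_0|$ for large $|e_0|$, uniformly in $n$.

Pass to a subsequence for which all differences $u_n(y)-u_n(y_0)$ converge in $[-\infty,\infty]$. Suppose that for some $y_0$ the set $Y$ of all $y$ with limit $+\infty$ is not empty. Then $\partial Y$ is finite, so $Y$ or its complement is finite. Summing~\eqref{eq} over this finite set gives equality in~\eqref{adm} in the limit, a contradiction. So the limit is a pattern with slope $\xi$.

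\emph{Uniqueness.} Let $v$ be the difference of two such patterns. It is harmonic for positive weights $c_e$ with $c_e-c_e^0\to0$, where $c^0_e=g_e'(\Delta_eu_\xi)$. Put $E(r)=\sum_{e\subset B_r}(\Delta_ev)^2$. Proposition~\ref{dich} gives $E(r)=O(r^{2-2\eta})$. If $E$ is bounded, the oscillation of $v$ tends to $0$ on a sequence of rings, and $v$ is constant by the maximum principle.

Suppose that $E(r)\to\infty$. Let $H$ be $c^0$-harmonic in $B_{r-2}$ and equal to $v$ elsewhere. Testing both equations with $v-H$ gives
\[
\sum_e(\Delta_e(v-H))^2\le C\sum_{e\subset B_r}(c_e-c_e^0)^2(\Delta_ev)^2=o(E(r)).
\]
On some ring of radius between $r/2$ and $3r/4$, the oscillation of $H$ is at most $C\sqrt{E(r)}$. By~\eqref{iso}, the quoted estimate applies to $H$ on $\D_\xi$. It gives $|\Delta_eH|\le C\sqrt{E(r)}/r$ in $B_{r/4}$. Hence $E(\vartheta r)\le(C\vartheta^2+o(1))E(r)\le\vartheta^{2-\eta}E(r)$ for a small fixed $\vartheta$ and all large $r$. Iteration contradicts $E(r)=O(r^{2-2\eta})$.
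\end{proof}

\section{Train tracks}\label{secTracks}

The two boundary paths of a train track $T$ are Lipschitz graphs over the line perpendicular to $\tau_T$. Two tracks share at most one rhombus~\cite{KS05}, and only if their directions differ by at least $\theta_0$ modulo $\pi$. We fix $\tau_T$ modulo $2\pi$ by letting the edges point away from $0$. Then $\Sm f(z)$ is the sum of $f(\tau_T)$ over the tracks which separate $0$ from $z$.

\subsection{Geodesics}

Give the edge $e$ of $G^*$ the length $\ell_e$, and let $d$ be the resulting metric. It is comparable to the Euclidean distance. As $\rho\to\infty$, the function $h_\xi$ tends uniformly to $h^\beta(\tau)=\arcsin\cos(\tau-\beta)$, where $\beta=\omega+\pi/2$. Put $H_\beta=\Sm h^\beta$. This function is $1$-Lipschitz for $d$, and $H_{\beta+\pi}=-H_\beta$.

Let $N_\beta$ be the right derivative of $H_\beta$ with respect to $\beta$. A directed edge increases $N_\beta$ by $1$ if $\tau\in(\beta,\beta+\pi]$ and decreases it by $1$ otherwise. So for $\lambda<\beta<\lambda+\pi$,
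\begin{equation}\label{count}
\text{a directed edge changes }N_\lambda-N_\beta\text{ by }
\begin{cases}2&\text{if }\tau\in(\lambda,\beta],\\-2&\text{if }\tau\in(\lambda+\pi,\beta+\pi],\\0&\text{otherwise.}\end{cases}
\end{equation}
If $|\tau_T-\beta|<\theta_0$ modulo $\pi$, then $N_\beta$ is strictly monotone along both boundary paths of $T$. We extend $H_\beta$ and $N_\beta$ affinely to each rhombus.

\begin{lemma}\label{geo}
\begin{enumerate}[(i)]
\item The level set of $N_\beta$ through a black vertex is a path in $G^*$ and a graph over $e^{i\beta}\R$ with Lipschitz constant $C(\theta_0)$. We orient it like $e^{i\beta}$ and call it a \emph{$\beta$-path}. Its steps are $e^{i\tau}+e^{i\tau'}$ with $\tau\le\beta<\tau'\le\tau+\pi-\theta_0$, and each step increases $H_\beta$ by $\ell_e$.
\item For black vertices $x\ne x'$, the function $\beta\mapsto H_\beta(x')-H_\beta(x)$ has maximum $d(x,x')$, and its superlevel sets are arcs. Some geodesic from $x$ to $x'$ is a graph over a line.
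\end{enumerate}
\end{lemma}
\begin{proof}
(i) In a rhombus with edge directions $\tau,\tau'\in[\beta,\beta+\pi]$, the gradient of $N_\beta$ is $e^{i(\tau+\tau')/2}/\cos\frac{\tau'-\tau}2$. Its component along $ie^{i\beta}$ is at least $\sin(\theta_0/2)$. So the level sets are Lipschitz graphs. The values of $N_\beta$ are even at black and odd at white vertices. Hence an even level set consists of black diagonals whose two edges change $N_\beta$ with opposite signs. For such a step $h^\beta(\tau)+h^\beta(\tau')=\pi-(\tau'-\tau)=\ell_e$.

(ii) The proof of (i) still works, with $\tau\le\beta\le\tau'$, if the sign of the increment of $N_\beta$ is reversed on some tracks of direction $\beta$ modulo $\pi$. Reversing it on all of them gives the left derivative. Each reversal changes the even number $N_\beta(x')-N_\beta(x)$ by $0$ or $\pm2$. So at a local extremum $\beta$, some choice of signs puts $x$ and $x'$ on one level set. Then $H_\beta(x')-H_\beta(x)=\pm d(x,x')$, with the sign of $\langle x'-x,e^{i\beta}\rangle$. Thus all local extrema are global, and the maxima and minima lie in opposite half circles. The claims follow.
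\end{proof}

The function $\tilde\delta=\delta-\sum_y\frac{\sigma(y)}{2\pi}\arg(\,\cdot-y)$ is single valued. Along a graph over a line each argument changes by less than $2\pi$, so
\begin{equation}\label{lip}
|\tilde\delta(x)-\tilde\delta(x')|\le d(x,x')+C .
\end{equation}

\subsection{Deleting a train track}

The \emph{near side} of $T$ is the closed side which contains $0$. To \emph{delete} $T$, remove its rhombi and translate the far side by $\nu=-e^{i\tau_T}$. The result is a rhombic embedding of the plane with the same bound $\theta_0$. The colors on the far side are exchanged.

\begin{lemma}\label{delete}
Let $u$ be a pattern whose cone points lie in the interior of the near side of $T$. Then the embedding obtained by deleting $T$ carries a pattern which agrees with $u$ on the near side and has no further cone points.
\end{lemma}
\begin{proof}
Put $W=e^u$ at white and $W=e^{i\delta}$ at black vertices. Modulo $2\pi$, relation~\eqref{conj} is the Hirota equation $\sum W(z)W(z')(z'-z)=0$, summed around a rhombus. This equation is 3D-consistent~\cite{BMS05}, which means the following. For an edge $[z,z']$ not parallel to $\nu$, the equation on the rhombus spanned by $[z,z']$ and $\nu$ relates the values $\hat W(z),\hat W(z')$ at $z+\nu,z'+\nu$ by a M\"obius transformation. Around a rhombus of $\D$ these transformations compose to the identity, and $\hat W$ satisfies the Hirota equation.

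Let $\Omega$ be the closed region between $T$ and the next track $T'$ of the same direction beyond it, or the whole far side if there is no such track. On the far boundary of $T$ prescribe $\hat W(z)=W(z+\nu)$. This extends to a map $\hat W$ from the vertices of $\Omega$ to $\C\cup\{\infty\}$. We must show that it describes an immersed pattern.

For an edge from a white $y$ to a black $x$, let $\varphi(y,x)\in(0,\pi)$ be the angle between $x-y$ and $\nu$. By~\eqref{conj}, $\hat W(x)\in(0,\infty)$ if and only if $\hat W(y)=e^{is}$ for some $s$ with
\begin{equation}\label{lift}
|s-\delta(x)|<\varphi(y,x).
\end{equation}
Let $x\to x'$ be a step of a $\tau_T$-path through a rhombus $e\subset\Omega$ with white vertex $y$. By Lemma~\ref{geo}(i), $\varphi(y,x')=\varphi(y,x)+\ell_e$, whereas $|\delta(x')-\delta(x)|<\ell_e$. So positivity of $\hat W$ passes from $x$ to $x'$. Every $\tau_T$-path meets both boundaries of $T$, because $N_{\tau_T}$ takes all integer values there. It crosses $T$ and $T'$ only from the near to the far side. Hence $\hat W(x)\in(0,\infty)$ for all black $x\in\Omega$.

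For white $y\in\Omega$, each neighbor $x\in\Omega$ now selects a value $s$ by~\eqref{lift}. For two neighbors $x,x'$, the difference $|\delta(x)-\delta(x')|$ is smaller than the angle between $x-y$ and $x'-y$. The three angles between these two vectors and $\nu$ add up to at most $2\pi$. So all neighbors select the same value $\hat\delta(y)$.

In a rhombus $y,x,y',x'$ the four angles $\varphi$ add up to $2\pi$. Using~\eqref{lift} at $x$ or at $x'$ gives $|\hat\delta(y)-\hat\delta(y')|<\pi$. Therefore~\eqref{conj} holds on $\Omega+\nu$ exactly, and not only modulo $2\pi$. By~\eqref{lift} it also holds on $T'+\nu$, if the far boundary of this strip carries the old values of $u$ and $\delta$. So we can repeat the construction beyond $T'$, and so on. The new conjugate is single valued, so no cone point is created.
\end{proof}

\subsection{Embeddings with two limit directions}

A direction modulo $\pi$ is a \emph{limit direction} if each of its neighborhoods contains $\tau_T$ for infinitely many $T$. There are at least two, because every track is crossed by infinitely many others at an angle of at least $\theta_0$.

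Suppose that there are exactly two, $a<b<a+\pi$. Let $t_T$ be the distance from $\tau_T$ to $\{a,b\}$ modulo $\pi$. Then~\eqref{exc} is equivalent to $\sum t_T<\infty$. The directions $a,b,a+\pi,b+\pi$ divide the circle into open arcs $I_1=(a,b),I_2,I_3,I_4$. Let the \emph{diagonal} $\Lambda_j$ be the ray from $0$ in the direction of the midpoint of $I_j$. We say that $z\to\infty$ \emph{along} $\Lambda_j$ if $z/|z|$ tends to this direction.

Assign each track to the nearer of $a$ and $b$. Let $n_a(z)$ and $n_b(z)$ be the numbers of tracks of the two classes which separate $0$ from $z$. They are counted negatively if $\tau_T$ is nearest to $a+\pi$ or $b+\pi$.

\begin{lemma}\label{two}
\begin{enumerate}[(i)]
\item If $f$ is odd and $1$-Lipschitz, then $|\Sm f(z)-n_af(a)-n_bf(b)|$ is at most the sum of $t_T$ over the tracks separating $0$ from $z$. This sum is $o(|z|)$.
\item For $\beta\in I_j$, every $\beta$-path comes from infinity along $\Lambda_{j+2}$ and goes to infinity along $\Lambda_j$. Along $\Lambda_j$ we have $H_\lambda(x)=d(0,x)+o(|x|)$ if $\lambda\in\overline{I_j}$, and $H_\lambda(x)\le d(0,x)-c|x|$ otherwise.
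\item Let $\beta\in I_1$, and let $x\to\infty$ along $\Lambda_1$ with $N_\beta(x)$ bounded. Let $\mathcal T$ be the set of tracks with $\tau_T\in(a,\beta]$. If $\mathcal T$ is infinite, then $N_a(x)\to\infty$. If $\sum_{\mathcal T}t_T=\infty$, then $H_\beta(x)-H_a(x)\to\infty$.
\end{enumerate}
By symmetry, (iii) has a counterpart for each endpoint of each $I_j$.
\end{lemma}
\begin{proof}
Part (i) holds because $O(|z|)$ tracks separate $0$ from $z$ and $t_T\to0$. In particular $z=n_ae^{ia}+n_be^{ib}+o(|z|)$. For $\beta\in I_1$ we have $N_\beta=n_b-n_a+O(1)$. Moreover $h^\lambda(a)+h^\lambda(b)$ is maximal exactly for $\lambda\in[a,b]$. This proves (ii).

The tracks with $\tau_T$ within $\theta_0/4$ of $a$ or $a+\pi$ are non-crossing graphs over one line. Those near $a$ lie on one side of $0$, and those near $a+\pi$ on the other. Since $n_a(x)\to\infty$, eventually any given track of the first kind separates $0$ from $x$, and none of the second kind does. By~\eqref{count}, $N_\lambda(x)$ is therefore twice the number of separating tracks with $\tau_T\in(\lambda,\beta]$, up to an error which is bounded uniformly in $\lambda\in[a,\beta]$. Taking $\lambda=a$, or integrating over $\lambda$, gives (iii).
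\end{proof}

\section{Uniqueness of immersed circle patterns}\label{secMain}

\begin{theorem}[Rigidity of immersed circle patterns]\label{main}
For a rhombic embedding $\D$ of the plane with bounded angles, the following are equivalent.
\begin{enumerate}[(i)]
\item $\D$ is not exceptional.
\item Every circle pattern for $\D$ has a slope. So for every admissible $\sigma$, the slope is a bijection from the patterns with cone angles $2\pi+\sigma$, up to scaling, onto $\C$.
\item Every circle pattern for $\D$ without cone points is a spiral, up to scaling.
\end{enumerate}
\end{theorem}

Theorem~\ref{slope} gives the second sentence of (ii) and shows that (ii) implies (iii). In the next two subsections we assume that $u$ is wild and deduce~\eqref{exc}. By Proposition~\ref{dich}, this proves that (i) implies (ii). The last subsection proves that (iii) implies (i).

\subsection{Wild patterns at large scale}

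Let the \emph{core} be a disc about $0$ which contains the $10$-neighborhood of the cone points. By Lemma~\ref{const}, $m=\sum_z\ind_\xi(z)$ has the same value for all generic $\xi$.

We first remove the local extrema of $w_\xi$ for large generic $\xi$. Put $c_0=\sin(\theta_0/2)$. Call a vertex $y$ of the face $x$ \emph{low} if $\langle\xi,y-x\rangle\ge c_0|\xi|$, and \emph{high} if $\langle\xi,y-x\rangle\le-c_0|\xi|$. The low and the high vertices of a face form two nonempty arcs. Every white vertex is low in some face and high in another. In the faces at cone points, $w_\xi$ is larger at high than at low vertices once $|\xi|$ is large. Insert non-crossing diagonals in these faces so that each low vertex is joined to a high one, and each high vertex to a low one. The resulting graph $G'$ has no local extremum, so all its indices are nonnegative.

It follows that $m\ge1$. Indeed, take a distant black vertex $x$, and let $z$ be a vertex farthest from $0$ among those which are critical for $\xi_x$. Lemma~\ref{local}(ii) shows that $\eps_z(\xi_x)>0$. So $z$ has positive index for some large generic $\xi$.

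The dual of $G'$ has no directed cycle, as such a cycle would enclose a local extremum of $w_\xi$. So its orientation is induced by an injective function $v$. This function has no local extrema, and outside the core it increases along the same edges as $w^*_\xi$. Triangulate the dual. The saddles of $v$ then have total index $m$.

At a saddle choose four neighbors which are alternately higher and lower. Continue from them along infinite paths on which $v$ increases or decreases, respectively. Far away, always take the edge for which the increment of $u$ in~\eqref{conj} is largest or smallest. By Proposition~\ref{dich}(ii) this increment tends to $\pm\infty$, so the choice is allowed. The four paths meet only at the saddle, since two ascending paths which meet would enclose a descending one, and conversely. We call them a \emph{quadruple} $p_1,\dots,p_4$, numbered cyclically. The increments of $\tilde\delta$ along them are $\pm\ell_e+o(1)$, with signs alternating in $j$.

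\begin{lemma}\label{blow}
Let $R_k\to\infty$, and rescale the plane by $1/R_k$. For a subsequence there are two directions modulo $\pi$, which divide the circle into four arcs, such that the following holds.
\begin{enumerate}[(i)]
\item For all but countably many $\beta$, the forward $\beta$-path from $0$ converges to a curve which depends only on the arc containing $\beta$. These four curves are distinct, and they are the limits of $p_1,\dots,p_4$.
\item If at least $cR_k$ tracks which meet $B_{R_k}$ have direction $\vartheta+o(1)$ modulo $\pi$, then $\vartheta$ is one of the two directions.
\end{enumerate}
\end{lemma}
\begin{proof}
By the theorems of Arzel\`a--Ascoli and Helly, we may assume that $H_\beta(R_kz)/R_k$ and $N_\beta(R_kz)/R_k$ converge for all $\beta$ and $z$, to $\hat H_\beta(z)$ and $\hat N_\beta(z)$. The rescaled metrics converge to $\hat d(z,z')=\max_\beta(\hat H_\beta(z')-\hat H_\beta(z))$. The functions $\hat N_\beta$ are uniformly Lipschitz in $z$. So outside a countable set of $\beta$, invariant under $\beta\mapsto\beta+\pi$, we have $\partial_\beta\hat H_\beta(z)=\hat N_\beta(z)$ for all $z$. Call these $\beta$ \emph{good}. Put
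\[
L_\beta=\{z:\hat H_\beta(z)=\hat d(0,z)\}.
\]
For good $\beta$, $\hat N_\beta$ vanishes on $L_\beta$. The zero set of $\hat N_\beta$ is the limit of the $\beta$-path through $0$. Hence $L_\beta$ is the forward half of this limit, a geodesic ray. For $z\ne0$, the set $\{\beta:z\in L_\beta\}$ is a closed arc by Lemma~\ref{geo}(ii), and it contains no opposite directions.

We may also assume that the $p_j$ converge to curves $\Gamma_j$. By~\eqref{lip}, these are geodesic rays with $\hat d(\Gamma_j(s),\Gamma_{j+1}(t))=s+t$. So consecutive rays meet only at $0$, and they separate the opposite ones. Let $S_j$ be the closed sector between $\Gamma_j$ and $\Gamma_{j+1}$, with $0$ removed. No geodesic ray from $0$ meets both $\Gamma_j$ and $\Gamma_{j+1}$ outside $0$. Hence
\begin{equation}\label{opp}
\text{for good $\beta$, the ray $L_\beta$ does not meet both $S_j$ and $S_{j+2}$.}
\end{equation}

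By compactness there is $\lambda_j$ with $\Gamma_j\subset L_{\lambda_j}$ and $\Gamma_{j+1}\subset L_{\lambda_j+\pi}$. Join $\Gamma_j$ to $\Gamma_{j+1}$ by a distant path in $S_j$. The set of $\beta$ for which $L_\beta$ meets this path is connected, because the arcs above depend upper semicontinuously on $z$. It contains $\lambda_j$ and $\lambda_j+\pi$. So there is a closed half circle $E_j$ such that $L_\beta\cap S_j$ is unbounded for all $\beta\in E_j$.

By~\eqref{opp}, $E_j$ and $E_{j+2}$ are opposite. Thus every good $\beta$ lies in some $E_{j-1}\cap E_j$. By~\eqref{opp} again, $L_\beta$ then stays in $S_{j-1}\cup S_j$, so it meets $\Gamma_j$ arbitrarily far out. Since $L_\beta$ contains every geodesic from $0$ to one of its points, $L_\beta=\Gamma_j$. No $E_{j-1}\cap E_j$ is a half circle, because the arcs above contain no opposite directions. This proves (i).

For (ii), suppose that $\vartheta$ lies inside one of the arcs. Choose good $\lambda<\vartheta<\beta$ in this arc with $\beta-\lambda<\theta_0/2$. As $N_\lambda$ is monotone along the given tracks, the $\lambda$-path through $0$ crosses all of them within $B_{CR_k}$. By Lemma~\ref{geo}(i) and~\eqref{count}, $N_\beta$ never increases along this path, and it drops by $2$ at each of these crossings. But the limit of the path is $L_\lambda\cup L_{\lambda+\pi}=L_\beta\cup L_{\beta+\pi}$, where $\hat N_\beta=0$. This is a contradiction.
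\end{proof}

\begin{lemma}
If $\D$ carries a wild pattern, it has exactly two limit directions.
\end{lemma}
\begin{proof}
Suppose that there are three. We change the embedding in stages, by finitely many deletions at each stage. The pattern of Lemma~\ref{delete} is unchanged on the near side, so its differences remain unbounded and it remains wild.

At stage $k$ choose a disc $D_k\supset B_k$ about $0$ which contains the core, the discs $D_{k-1}$ and $B_{R_{k-1}}$ of the previous stage, and a rhombus with $|\Delta_eu|>k$. Let $n\ge k$ exceed the number of tracks which meet $D_k$. For each of the three directions choose $n$ tracks whose directions are within $1/k$ of it. Join them to $0$ by paths. Delete all tracks crossed by these paths, except the chosen ones and those which meet $D_k$. Afterwards each chosen track has a vertex which is separated from $0$ by at most $4n$ tracks. So it meets $B_{R_k}$, where $R_k=5n$.

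The embeddings and the patterns stabilize on each disc. The limit pattern has unbounded differences, so it is wild. This contradicts Lemma~\ref{blow}(ii).
\end{proof}

From now on we use the notation of Lemma~\ref{two}. Lemma~\ref{blow}(i) applies to every sequence of scales. So the paths of any quadruple go to infinity along the four diagonals. Consequently
\begin{equation}\label{macro}
\tilde\delta(x)=s_j\,d(0,x)+o(|x|)\quad\text{along }\Lambda_j,\qquad s_j=-s_{j+1}\in\{\pm1\}.
\end{equation}

Moreover, $m=1$. Indeed, any two ascending paths of a quadruple follow opposite diagonals, which excludes a saddle of index greater than one. If there were two saddles, the descending paths from the lower one would separate the two diagonals with $s_j=1$. The ascending paths from the higher one could then not reach both of them.

\subsection{The Legendre transform}

We now replace the error in~\eqref{macro} by a bounded one.

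\begin{lemma}\label{ray}
For each $j$ there are $\beta_j\in I_j$ and a forward half $q_j$ of a $\beta_j$-path on which $\tilde\delta-s_jH_{\beta_j}$ is bounded.
\end{lemma}
\begin{proof}
After relabelling, and replacing $u$ by $-u$ if necessary, we may take $j=1$ and $s_1=1$. Suppose that there is no such path. Fix an open interval $I'$ with closure in $I_1$. Let $\Xi$ be the set of $\xi$ with $\omega+\pi/2\in I'$ and $\rho>\rho_0$, where $\rho_0$ is large. In this proof the constants are independent of $\xi$.

Let $Z$ be the union of the core and $\Lambda_3$. Outside $Z$ fix a branch of $\delta$. It differs from $\tilde\delta$ by a bounded function. Fix a simple path $Q$ in $G^*$ which avoids $Z$ and whose two ends go to infinity along $\Lambda_2$ and $\Lambda_4$. For $\xi\in\Xi$ we have $h_\xi(a)+h_\xi(b)>0$ and $|h_\xi(a)-h_\xi(b)|\le b-a-c$. So~\eqref{macro} and Lemma~\ref{two}(i) give
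\begin{equation}\label{ZQ}
w^*_\xi\ge-C\ \text{ within distance $20$ of $Z$},\qquad w_\xi^*(x)\le C-c|x|\ \text{ on }Q.
\end{equation}

\emph{Step 1: the value of $w^*_\xi$ at the saddle tends to $-\infty$.} For generic $\xi\in\Xi$, the two ascending paths from the saddle of $v$ form a curve from $\Lambda_3$ to $\Lambda_1$. Let $P_\xi$ be its part after the last intersection with $Q$.

Suppose that $w^*_{\xi_n}\ge-M$ on $P_{\xi_n}$ for a sequence $\xi_n\to\infty$. We may assume that $\omega_n+\pi/2\to\beta\in I_1$. By~\eqref{ZQ}, the paths $P_{\xi_n}$ start in a finite set. So a subsequence converges to an infinite simple path on which $\delta-H_\beta\ge-M$. From each of its vertices follow the $\beta$-path backwards until it meets $Q$, as it must by Lemma~\ref{two}(ii). The function $\delta-H_\beta$ does not decrease on the way, so we arrive in a fixed finite subset of $Q$. Thus one forward $\beta$-path contains infinitely many of these vertices. On it $\delta-H_\beta$ is bounded, contrary to our assumption.

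So, given a large $M$, the path $P_\xi$ has a vertex with $w^*_\xi<-M$ for all large generic $\xi\in\Xi$. Go back from this vertex to the saddle. The function $w_\xi^*$ decreases at every step, except possibly the last one, which may be a diagonal. By~\eqref{ZQ} we stay away from $Z$. Hence $w^*_\xi\le C-M$ at the saddle.

After enlarging $\rho_0$, exactly one vertex $z(\xi)$ of $\D$ outside the core has nonzero index, and its distance from $Z$ exceeds $15$. Fix triangulations of $G$ and $G^*$. Away from the core, $w_\xi$ and $w^*_\xi$ each have a single saddle on them, $y(\xi)$ and $x(\xi)$. Both are equal or adjacent to $z(\xi)$. Put
\[
U(\xi)=-w_\xi(y(\xi)),\qquad V(\xi)=-w^*_\xi(x(\xi)).
\]
We have shown that $V\to+\infty$ uniformly as $\rho\to\infty$. We may assume that $V\ge0$.

\emph{Step 2: $U$ and $V$ extend to locally Lipschitz functions on $\Xi$.} Suppose that a vertex $z$ at distance between $1$ and $14$ from $Z$ is critical for $\xi_0\in\Xi$. Then $\eps_z(\xi_0)=0$ by Lemma~\ref{local}(i), and by~\eqref{bilip} this determines $\xi_0$. Since $u$ is wild, these $\xi_0$ form a locally finite set.

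For any other $\xi_0$, let $Y$ be the set of white vertices in a very large disc whose distance from $Z$ exceeds $7$. For injective functions $w$ close to $w_{\xi_0}$, both ends of every edge of the triangulation which leaves $Y$ have index $0$. When the values at two adjacent vertices pass each other, only their two indices change, and the sum of these is preserved. So $\sum_{y\in Y}\ind(y)w(y)$ is a continuous piecewise linear function of $w$ near $w_{\xi_0}$. For $w=w_\xi$ it equals $-U(\xi)$.

Hence $U$ is Lipschitz near $\xi_0$, and almost everywhere its gradient is that of $u_\xi(y)$ with $y=y(\xi)$ held fixed. This gradient is locally bounded on $\Xi$, so the excluded points are removable. The same argument applies to $V$.

\emph{Step 3: a contradiction.} The vertices $x(\xi)$ and $y(\xi)$ are at most two edges apart. So~\eqref{hod} gives, almost everywhere,
\[
\partial_\omega V=-\tanh\rho\;\partial_\rho U+O(1),\qquad \partial_\rho V=\frac{\partial_\omega U}{\sinh\rho\cosh\rho}+O(e^{-\rho}).
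\]
Let $\chi(\omega)$ be a single arch of a squared sine, with compact support in the range of $\omega$. It is of class $C^{1,1}$, and $-\chi''\le C\chi$. Put $F(\rho)=\int\chi V\,d\omega$ and $F_1(\rho)=-\int\chi'U\,d\omega$. Integration by parts and $V\ge0$ give
\[
F'=\frac{F_1}{\sinh\rho\cosh\rho}+O(e^{-\rho}),\qquad F_1'=-\coth\rho\int\chi''V\,d\omega+O(1)\le C(F+1).
\]
With $F^*(\rho)=1+\max_{[\rho_0+1,\rho]}F$ we get $F_1\le C\rho F^*$, and then $F'\le Ce^{-\rho}F^*$. By Gronwall's lemma $F$ is bounded. This contradicts $V\to+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, (i) implies (ii)]
Let $x\in q_j$ and $x'\in q_{j+1}$. Lemma~\ref{ray} and~\eqref{lip} give $d(x,x')\ge H_{\beta_j}(x)+H_{\beta_{j+1}}(x')-C$. So by Lemma~\ref{geo}(ii) there is $\lambda$ with
\[
(H_{\beta_j}-H_\lambda)(x)+(H_{\beta_{j+1}}-H_{\lambda+\pi})(x')\le C.
\]
Both terms are nondecreasing along the respective paths. Let $x,x'\to\infty$ and take a limit of the $\lambda$. For this limit both terms are bounded. Lemma~\ref{two}(ii) gives $\lambda\in\overline{I_j}$ and $\lambda+\pi\in\overline{I_{j+1}}$. So $\lambda$ is the initial point of $I_j$, and $\lambda+\pi$ is the terminal point of $I_{j+1}$.

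Thus, for every $j$ and both endpoints $\lambda$ of $I_j$, the function $H_{\beta_j}-H_\lambda$ is bounded on $q_j$. By Lemma~\ref{two}(iii), the sum of $t_T$ over the tracks with $\tau_T\in I_j$ is finite. Hence an embedding which carries a wild pattern is exceptional.
\end{proof}

\subsection{Exceptional embeddings}

\begin{proof}[Proof of Theorem~\ref{main}, (iii) implies (i)]
Let $\D$ be exceptional. It has two limit directions, and $\sum t_T<\infty$. We construct a pattern which is not a spiral. To prevent it from degenerating, we first add train tracks.

\emph{Step 1: a larger embedding.} Infinitely many $\tau_T$ lie near each of $a,b,a+\pi,b+\pi$. Choose such tracks $T_1,T_2,\dots$, all outside a large disc $B$ to be fixed later. Successively cut the plane along the far boundary of $T_k$, and insert a new track whose direction is within $\theta_0/4$ of $\tau_{T_k}$. Choose the new directions so that their numbers $t_T$ add up to at most $1$, and so that they accumulate at both endpoints of each $I_j$ from inside $I_j$. The resulting embedding $\D'$ has the angle bound $\theta_0/2$. We work in $\D'$ until Step~4.

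\emph{Step 2: a Dirichlet problem for $\delta$.} Put
\[
X=\tfrac12(H_a+H_b),\qquad Y=\tfrac12(H_a-H_b),\qquad\delta^0=|X|-|Y|.
\]
Between any two black vertices $|\Delta X|+|\Delta Y|\le d$, so $\delta^0$ is $1$-Lipschitz.

Let $\beta$ be the midpoint and $\lambda$ an endpoint of $I_j$. Integrating~\eqref{count} shows that $H_\beta-H_\lambda$ varies by at most $2\sum t_T$ along any $\beta$-path. So along these paths one of $\pm X,\pm Y$ grows like the length, and the other coordinate is constant, up to such errors. Hence from every black vertex there is an infinite path on which $\delta^0$ increases by at least the length minus $C_0$, and one on which it decreases in the same way. Here $C_0$ depends only on $\D$, and not on $B$.

Let $\Psi_e$ be a primitive of $g_e^{-1}$. It is convex and continuous on $[-\ell_e,\ell_e]$, with infinite slopes at the ends. Minimize the sum of $\Psi_e(\delta(x')-\delta(x))$ over the edges at vertices in $B_n$, among the $1$-Lipschitz functions equal to $(1-n^{-2})\delta^0$ outside $B_n$. The function $(1-n^{-2})\delta^0$ satisfies all constraints strictly. Because of the infinite slopes, so does the minimizer $\delta_n$. Its Euler--Lagrange equations say that~\eqref{conj} defines a function $u_n$ near every vertex in $B_n$, and $u_n$ has no cone points. The paths found above give $|\delta_n-\delta^0|\le C_0+o(1)$.

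\emph{Step 3: the limit does not degenerate.} Pass to a subsequence such that $\delta_n\to\delta$ and all differences of $u_n$ converge in $[-\infty,\infty]$. Suppose that the set of $y$ with $u_n(y)-u_n(y_0)\to+\infty$ is not empty for some $y_0$. Along the suitably oriented dual edges of its boundary, $\delta$ increases by exactly $\ell_e$. At each black vertex as many of these edges enter as leave. So they contain a two-sided infinite path $p$. This path is a geodesic. By Lemma~\ref{geo}(ii) and compactness, some $H_\lambda$ also increases by $\ell_e$ at each of its steps.

Between any two points of $p$, the increase of $|X|-|Y|$ is at least $|\Delta X|+|\Delta Y|-2C_0$. Hence $Y$ is bounded on the forward half of $p$, and $X$ on the backward half. By Lemma~\ref{two}(i),
\begin{equation}\label{XY}
X=\tfrac{\pi-b+a}2\,(n_a+n_b)+O(1),\qquad Y=\tfrac{b-a}2\,(n_a-n_b)+O(1).
\end{equation}
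So the backward half follows $\Lambda_2$ or $\Lambda_4$, and the forward half follows $\Lambda_1$ or $\Lambda_3$, say $\Lambda_1$. For $\beta\in I_1$, the function $N_\beta=n_b-n_a+O(1)$ is bounded on the forward half. Lemma~\ref{two}(ii), applied to both halves, gives $\lambda\in\{a,b\}$. By symmetry let $\lambda=a$.

For $x$ after $x_0$ on $p$, the function $\beta\mapsto H_\beta(x)-H_\beta(x_0)$ is maximal at $a$. So $N_a(x)\le N_a(x_0)$. But the inserted tracks force $N_a(x)\to\infty$, by Lemma~\ref{two}(iii). This contradiction shows that the limit is a pattern for $\D'$, with $|\delta-\delta^0|\le C_0$.

\emph{Step 4: return to $\D$.} Delete the inserted tracks one after the other, using Lemma~\ref{delete}. The patterns stabilize on every disc. We obtain a pattern for $\D$ without cone points, with $|\delta-\delta^0|\le C_0$ in $B$.

Fix $\beta\in I_1$. On the $\beta$-path through $0$ in $\D$ choose vertices $x^\pm$ at which $n_a$ and $n_b$ equal $\pm n+O(1)$. By Lemma~\ref{two}(i), $\delta_\xi(x^+)+\delta_\xi(x^-)-2\delta_\xi(0)$ is bounded uniformly in $n$ and $\xi$. If $B$ contains the path between $x^-$ and $x^+$, then by~\eqref{XY} the same expression for $\delta$ equals $2(\pi-b+a)n+O(1)$. The errors do not depend on $B$. So if we first choose $n$ large and then $B$, our pattern is not a spiral.
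\end{proof}

\begin{remark}
For exceptional $\D$ we have constructed wild patterns only for $\sigma=0$, and we do not classify them. We do not know whether the equivalence of (i) and (iii) persists without a bound on the angles. In that case~\eqref{exc} can also hold with $a=b$.
\end{remark}

\section{Uniqueness of immersed $Z^\gamma$-circle patterns}\label{secZ}

Prescribe the angle $2\pi\gamma$ at one white vertex and $2\pi$ at all others. This is admissible exactly for $0<\gamma<2$. Indeed, let $Y$ be finite, and take $y\in Y$ farthest in a direction $\beta$. The rhombus at $y$ which contains this direction belongs to $\partial Y$. Hence $\sum_{\partial Y}\ell_e\ge2\pi$, with equality for a single vertex.

Let $Z^\gamma_\xi$ be the pattern with these angles and slope $\xi$. It is a discrete analog of $\int z^{\gamma-1}e^{\bar\xi z}\,dz$, and $Z^\gamma_0$ is the discrete power function.

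\begin{theorem}[Rigidity of immersed $Z^\gamma$-circle patterns]\label{Zg}
Let $0<\gamma<2$, and consider a circle pattern for $\D$ with these angles. If $\D$ is exceptional, assume in addition that the ratios of the radii of the circles through $x$ are bounded for some infinite set of black vertices $x$. Then the pattern equals some $Z^\gamma_\xi$ up to scaling. If its surface is complete, or if $\log r(y)=o(|y|)$, then $\xi=0$.
\end{theorem}
\begin{proof}
The pattern has a slope $\xi$ by Theorem~\ref{main} or Proposition~\ref{dich}, so Theorem~\ref{slope} applies. Let $\xi\neq0$. At each white vertex, $u_\xi$ decreases by at least $c$ across the rhombus which contains the direction $-\xi$. Along the resulting path the radii decay geometrically. This excludes both additional properties.
\end{proof}

An embedded pattern which covers the cone is complete. So for non-exceptional $\D$ it equals $Z^\gamma_0$, without the conditions on convexity and on $\gamma$ used in~\cite[Section~6]{Bu10}. For the orthogonal square grid, which is exceptional, we obtain the following extension of~\cite[Theorem~4.4]{Bu10}.

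\begin{theorem}[Rigidity of immersed orthogonal $Z^\gamma$-circle patterns]
Let $0<\gamma<2$. Consider an immersed orthogonal circle pattern for the quadrant $\Z_+^2$ with a white corner. Let the kite angles add up to $\gamma\pi/2$ at the corner and to $\pi$ at the other boundary vertices. Suppose that the ratios of the radii of the circles through $x$ are bounded for some infinite set of black vertices $x$. Then the pattern is similar to the $Z^\gamma$-circle pattern of~\cite{AB00}.
\end{theorem}
\begin{proof}
Reflect the radius function in both axes. By Theorem~\ref{Zg} we obtain some $Z^\gamma_\xi$ on $\Z^2$. It is invariant under $z\mapsto-z$, which reverses the slope, so $\xi=0$. The pattern of~\cite{AB00} satisfies the same hypotheses, because its ratios of radii are bounded; see the proof of~\cite[Theorem~4.4]{Bu10}.
\end{proof}

The assumption on the ratios cannot be dropped. For $\gamma=1$, Schramm's patterns $u(n,m)=t(n^2-m^2)$ satisfy all the other hypotheses.

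\appendix
\section{Appendix: Proof of Lemma~\ref{valence}}

Write $w=w_\xi$. Let $\Omega_1,\dots,\Omega_n$, $n\ge2$, be disjoint sets without cone points, where $\Omega_j$ is a component in $G$ of a set $\{w>s_j\}$. We first show that $n\le C$.

Put $v_j=w-s_j$ on $\Omega_j$ and $v_j=0$ elsewhere. Let $M_j(r)=\max_{B_r}v_j$, and let $e_j(r)$ be the number of edges in $B_{4r}$ which meet $\Omega_j$. From each vertex of $\Omega_j$ an ascending path leads to infinity. So for large $r$, every ring about $0$ with radius in $[r,2r]$ contains a vertex with $v_j\ge M_j(r)$ and a vertex with $v_j=0$.

Let $J'_e$ have the sign of $J_e$ and the modulus $\min(|J_e|,C|\Delta_ev_j|)$, with $C$ from~\eqref{flux}. Then $|J_e'|$ is comparable to $\min(|\Delta_ev_j|,1)$. Inside $\Omega_j$ we have $J'=J$, and on edges leaving $\Omega_j$ we have $J\le J'\le0$. So the sum of $J'$ over the edges leaving a vertex of $\Omega_j$ is nonnegative.

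Let $f=\min(v_j,r)$. Let $\zeta$ be a cutoff function which equals $1$ on $B_{2r+2}$, vanishes outside $B_{3r}$ and has differences $O(1/r)$. Then $\sum J'_e\Delta_e(\zeta^2f)\le0$. Writing a bar for the mean over the two ends of an edge, we get
\[
\sum_e\overline{\zeta^2}\,J'_e\Delta_ef\le\frac Cr\sum_e\bigl(\overline{\zeta^2}\bigr)^{1/2}\,|J_e'|\,\bar f .
\]
If $M_j(4r)\ge r$, the right side is at most $Ce_j(r)$. Otherwise $f=v_j$ in $B_{4r}$ and $J_e'^2\le CJ'_e\Delta_ef$. In that case the Cauchy--Schwarz inequality bounds the left side by $CM_j(4r)^2e_j(r)/r^2$. For a lower bound apply~\eqref{ring} to about $r/3$ disjoint rings. In both cases
\[
\min(M_j(r),r)^2\le C\,\frac{e_j(r)}{r^2}\,\min(M_j(4r),r)^2 .
\]

Call $j$ \emph{thin at $r$} if $Ce_j(r)/r^2\le64^{-2}$. Then $M_j(r)<r$ and $M_j(4r)\ge64M_j(r)$. Since $\sum_je_j(r)\le Cr^2$, at most $n_0$ indices are not thin at a given $r$, where $n_0$ is a constant. Suppose that $n\ge2n_0$. Then some $j$ is thin at $4^k$ for a set of $k$ of upper density at least $1/2$. As $M_j$ is nondecreasing, infinitely many of these $k$ satisfy $M_j(4^k)\ge c\,64^{2k/5}>4^k$. This is a contradiction, so $n<2n_0$.

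Now triangulate $G$. This preserves the sum of the indices, and the degrees remain bounded. So it suffices to bound the number of saddles. At a saddle $y$ take four neighbors which are alternately higher and lower. By the Jordan curve theorem, either the higher two lie in different components of $\{w>w(y)\}$, or the lower two lie in different components of $\{w<w(y)\}$.

Take $n$ saddles of the first kind, in the order of increasing values, and build a family of disjoint components of superlevel sets. The two components at the next saddle meet at most one member of the family found so far. Discard that member and add the two components. In the end there are at least $n+1$ disjoint components, and each contains a component in $G$. So $n$ is less than $2n_0$ plus the number of cone points. The same argument for $-w$ bounds the number of saddles of the second kind.\qed

\end{document}
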